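\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{\Large An exact generalized van Trees inequality:\\
Minimax risk from pairwise Hellinger distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
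Minimax lower bounds based on the Hellinger distance require no smoothness of the model or of the functional. The generalized van Trees inequality of Takatsu and Kuchibhotla is a bound of this kind, and it recovers the sharp asymptotic constant for differentiable functionals in regular models. Outside that setting it can be far from the minimax risk. We give an inequality, linear in the pairwise Hellinger affinities of finitely many test distributions, whose supremum \emph{equals} the minimax risk. This holds for every dominated model, every vector-valued functional, every squared norm and every sample size. When the test distributions are confined to the model, the inequality is the best bound that the Hellinger distances of the model permit. In this form it is asymptotically exact for non-differentiable functionals in regular models. For the uniform model it gives exactly half of the sharp constant, which answers a question of Takatsu and Kuchibhotla in the negative. The main step is to show that a sub-Gaussian exponential family is determined by its Hellinger distances. As a consequence, local asymptotic normality is equivalent to the convergence of Hellinger distances to their Gaussian values, with no independence assumption.
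\end{abstract}

{\small\textit{Keywords---} van Trees inequality, Hellinger distance, Minimax risk, Local asymptotic normality, Non-differentiable functionals, Irregular models, Copositive matrices}

\tableofcontents

\section{Introduction}
To show that an estimator cannot be improved, one needs a lower bound that matches its risk, constant included. For differentiable functionals in regular models, the local asymptotic minimax (LAM) theorem identifies this constant \citep{hajek1972,lecam1972}, and the van Trees inequality reaches it through bounds that hold at each sample size \citep{gill1995}. \citet{tk2024} extended the van Trees inequality to non-differentiable functionals and irregular models by using Hellinger distances in place of the Fisher information. Their result raises the question of how close such an inequality can come to the minimax risk.

This manuscript answers that question. Let $\cP=\{P_\theta:\theta\in\Theta_0\}$ be a dominated model on a measurable space $\mathcal X$, indexed by an arbitrary nonempty set. Let $\psi:\Theta_0\to\R^k$ be any function and $\|\cdot\|$ any norm. We study
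\begin{equation}\label{eq:risk}
R_n:=\inf_T\,\sup_{\theta\in\Theta_0}\,\E_{P_\theta^n}\|T(X)-\psi(\theta)\|^2 ,
\end{equation}
where $X$ consists of $n$ independent and identically distributed (IID) observations. Dependent data are covered by taking $n=1$ and letting $P_\theta$ be the law of the whole sample.

\subsection{Summary of main results}
Write $\rho(P,P')=1-H^2(P,P')/2$ for the Hellinger affinity. Take a prior with weights $q_1,\dots,q_m$ at points $\theta_1,\dots,\theta_m$, and \emph{test distributions} $D_1,\dots,D_N$ on $\mathcal X$ such that $D_i=P_{\theta_i}$ for $i\le m$. We call a symmetric $N\times N$ matrix $F$ a \emph{certificate} if
\begin{equation}\label{eq:cert}
a^\top Fa\le\sum_{i=1}^m q_i\,a_i^2\,\|y-\psi(\theta_i)\|^2
\qquad\text{for all }a\in\R_+^N\text{ and }y\in\R^k .
\end{equation}
This condition involves neither the distributions nor the sample size. The main result, Theorem~\ref{thm:exact}, is the identity
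\begin{equation}\label{eq:main}
R_n=\sup\ \sum_{i,j=1}^N F_{ij}\,\rho(D_i,D_j)^n ,
\end{equation}
where the supremum is over priors, test distributions and certificates. Each term on the right is a non-asymptotic lower bound that uses only distances between pairs of laws of a single observation. That these terms are lower bounds is immediate. The content of \eqref{eq:main} is that nothing is lost.

Some of the test distributions in \eqref{eq:main} may lie outside the model. We also determine what can be achieved without them.
\begin{enumerate}
\item[(a)] The restricted supremum is the smallest minimax risk among all models that have the same Hellinger distances (Theorem~\ref{thm:opt}). It therefore dominates the Hellinger bound of \citet{tk2024} and every other bound computed from those distances.
\item[(b)] In a regular model, one fixed certificate and finitely many local alternatives come arbitrarily close to the exact local minimax constant, also for non-differentiable functionals (Theorem~\ref{thm:regular}). The gain can be unbounded. For the Euclidean norm of a Gaussian mean in $\R^d$, the generalized and augmented van Trees inequalities give at most $1/n$. The new bound gives the exact risk, which is at least $\sqrt d/(6n)$ (Proposition~\ref{prop:norm}).
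\item[(c)] In irregular models, outside test distributions can be necessary, for every Hellinger exponent $\alpha<2$ (Theorem~\ref{thm:irregular}). For $\mathrm{Unif}(0,\theta)$ the sharp constant is $1$, and the restricted supremum gives exactly $1/2$ (Proposition~\ref{prop:unif}).
\end{enumerate}

\subsection{Motivation}
\subsubsection{Limitations of the generalized van Trees inequality}
The bounds of \citet{tk2024} are sharp where the LAM theorem applies. Two problems beyond its scope are left open in their work. The first is the constant for non-differentiable functionals such as $\max(\theta,0)^\beta$ at $\theta=0$, where their bound leads to an unsolved optimization over priors and diffeomorphisms. The second is the uniform model, for which they obtain the constant $0.0635^2$ from the mixture bound and $0.0558$ from a two-point bound. Their Appendix~G.3 asks whether a better prior and diffeomorphism could give the sharp value $1$.

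The results below locate the obstacles. A bound that only uses the closeness of pairs of distributions can miss the risk of a non-differentiable functional by an unbounded factor. In an irregular model, even complete knowledge of the model's Hellinger distances need not determine the constant.

\subsubsection{Existing refinements and exact characterizations}
The closest later work is the augmented van Trees inequality of \citet{young2026}. It tightens both the classical inequality and the approximation bound of \citet{tk2024}, and it requires finite Fisher information. \citet{shi2026} strengthen the van Trees inequality by coupling scores at different parameter values. Bounds with several test points go back to \citet{weiss1985}. For the Hellinger distance, \citet{nishiyama2020} gives the optimal two-point inequality in terms of means and variances, and \citet{derumigny2023} use a matrix of affinities to study the bias--variance trade-off.

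Some exact or nearly exact characterizations are known. The bound of \citet{barankin1949} is attained, but it concerns unbiased estimators. The general class of \citet{weinstein1988} contains the Bayes risk, through a test function built from the posterior mean given the full sample. Two-point bounds are tight up to constant factors for linear functionals under convexity assumptions \citep{donoho1991,polyanskiy2019}. Finally, the full Hellinger transform $\int\prod_i p_{\theta_i}^{w_i}$, taken over all finite tuples and all probability vectors $w$, determines an experiment \citep{strasser1985,lecam1986}. Identity \eqref{eq:main} uses only pairs and the exponent $1/2$, and it assumes neither unbiasedness nor convexity.

\subsection*{Organization.}
Section~\ref{sec:setup} gives the background. Section~\ref{sec:main} presents the inequality, its optimality and its exactness. Section~\ref{sec:asymp} studies local asymptotics, Section~\ref{sec:appl} treats two examples, and Section~\ref{sec:concl} lists open problems. Longer proofs are in the appendices.

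\subsection*{Notation.}
We write $\R_+=[0,\infty)$, $[x]_+=\max(x,0)$, $\|\cdot\|_*$ for the dual norm, and $|\cdot|$ for the Euclidean norm or the norm of an inner product space. The set of all probability measures on $\mathcal X$ is $\cM$. Densities are written in lower case and taken with respect to any convenient dominating measure $\nu$.

\section{Setup and background}\label{sec:setup}
\subsection{Preliminaries}
The affinity $\rho(P,P')=\int\sqrt{pp'}\,d\nu$ and the squared distance $H^2=2-2\rho$ satisfy
\[
\rho(P^n,P'^n)=\rho(P,P')^n,\qquad H^2(P^n,P'^n)\le nH^2(P,P'),\qquad \int|p-p'|\,d\nu\le 2H(P,P').
\]
A set of distributions is \emph{separable} if it is separable under $H$. A separable set is dominated.

A \emph{finite prior} is $Q=\sum_{i=1}^m q_i\delta_{\theta_i}$, where $q$ is a probability vector and the points $\theta_i\in\Theta_0$ need not be distinct. Put $\psi_i=\psi(\theta_i)$. If the data have law $P_i$ at $\theta_i$, the Bayes risk is
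\begin{equation}\label{eq:bayes}
B=\int\Phi_Q(p_1,\dots,p_m)\,d\nu,
\qquad
\Phi_Q(z):=\min_{y\in\R^k}\sum_{i=1}^m q_iz_i\|y-\psi_i\|^2 .
\end{equation}
If $\max_i\|\psi_i\|\le b$, the minimum can be restricted to $\|y\|\le2b$, where the loss is at most $9b^2$. Hence $\Phi_Q$ is continuous on $\R_+^m$, and it is positively homogeneous of degree one. For the same reason, if $(q_i',P_i',\psi_i')_{i\le m}$ is a second list with $\max_i\|\psi_i'\|\le b$ and Bayes risk $B'$, then
\begin{equation}\label{eq:lip}
|B-B'|\le 9b^2\Big\{\sum_i|q_i-q_i'|+2\max_iH(P_i,P_i')\Big\}+6b\max_i\|\psi_i-\psi_i'\| .
\end{equation}

We use two classical facts \citep{strasser1985,lecam1986}. Appendix~\ref{app:prelim} proves them in the form stated here.

\begin{lemma}[Minimax theorem]\label{lem:minimax}
In a dominated model, the minimax risk \eqref{eq:risk} is the supremum of the Bayes risks of finite priors.
\end{lemma}

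\begin{lemma}[Compactness]\label{lem:compact}
For each $j\ge1$, let $\{P_{j,i}\}_{i\ge1}$ be probability measures on a space that may depend on $j$. There are probability measures $\{P_i\}_{i\ge1}$ and a subsequence along which
\[
\int\phi(p_{j,1},\dots,p_{j,m})\,d\nu_j\longrightarrow\int\phi(p_1,\dots,p_m)\,d\nu
\]
for every $m$ and every continuous $\phi:\R_+^m\to\R$ that is positively homogeneous of degree one.
\end{lemma}

In particular, affinities and Bayes risks converge along this subsequence.

\subsection{The generalized van Trees inequality}
The result that we improve is the following.

\begin{theorem}[Theorem 7 of \citet{tk2024}]\label{thm:tk}
Let $\Theta_0=\R^d$, let $Q$ be a probability measure on $\R^d$, and put $d\mathbb P_h(x,t)=dP^n_{t+h}(x)\,dQ(t+h)$. For every $h\in\R^d$,
\[
R_n\ge\left[\frac{\big\|\int\{\psi(t)-\psi(t-h)\}\,dQ(t)\big\|}{2H(\mathbb P_0,\mathbb P_h)}
-\Big(\int\|\psi(t)-\psi(t-h)\|^2\,dQ(t)\Big)^{1/2}\right]_+^2 .
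\]
\end{theorem}

Other parameter sets are handled there by composing with a diffeomorphism from $\R^d$ to $\Theta_0$. The model enters the bound only through
\begin{equation}\label{eq:mixH}
H^2(\mathbb P_0,\mathbb P_h)=2-2\int\rho(P_t,P_{t+h})^n\sqrt{dQ(t)\,dQ(t+h)} .
\end{equation}
We also refer to three companion results in that paper: the approximation bound based on Fisher information (their Theorem~5), the chi-squared bound (their Theorem~6), and the two-point Hellinger bound (their Lemma~8).

\section{Exact minimax lower bounds from Hellinger distances}\label{sec:main}
\subsection{Lower bound based on pairwise affinities}

\begin{definition}
A \emph{test class} is a set $\cD$ with $\cP\subseteq\cD\subseteq\cM$. Define
\[
L_n(\cD):=\sup\ \sum_{i,j=1}^NF_{ij}\,\rho(D_i,D_j)^n .
\]
The supremum is over finite priors $Q=\sum_{i\le m}q_i\delta_{\theta_i}$, integers $N\ge m$, distributions $D_1,\dots,D_N\in\cD$ with $D_i=P_{\theta_i}$ for $i\le m$, and symmetric matrices $F$ satisfying \eqref{eq:cert}. We call the sum the \emph{value} of $F$.
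\end{definition}

\begin{lemma}\label{lem:valid}
For every test class, $R_n\ge L_n(\cD)$.
\end{lemma}

\begin{proof}
In \eqref{eq:cert}, let $a_i$ be the square root of the density of $D_i^n$ at $x$, and let $y=T(x)$. Integration over $x$ gives
\[
\sum_{i,j}F_{ij}\,\rho(D_i,D_j)^n\le\sum_{i\le m}q_i\,\E_{P_{\theta_i}^n}\|T(X)-\psi(\theta_i)\|^2 .\qedhere
\]
\end{proof}

One explicit family of certificates gives a ratio of van Trees type. Antisymmetry plays the role of integration by parts.

\begin{corollary}\label{cor:ratio}
Let $Q$ be a finite prior and put $\Gamma_{ij}=\sqrt{q_iq_j}\,\rho(P_{\theta_i},P_{\theta_j})^n$. For every $\|u\|_*\le1$ and every antisymmetric $m\times m$ matrix $A$ with $\tr(A\Gamma A^\top)>0$,
\[
L_n(\cP)\ge\frac{\big\{\sum_{i,j}A_{ij}\Gamma_{ij}\,u^\top(\psi_i-\psi_j)\big\}^2}{4\tr(A\Gamma A^\top)} .
\]
\end{corollary}

\begin{proof}
Put $v_i=\sqrt{q_i}\,a_i$ and define $F$ by $a^\top Fa=2\sum_i(u^\top\psi_i)v_i(Av)_i-|Av|^2$. Since $v^\top Av=0$, for every $y$ we have
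\[
a^\top Fa=2\sum_iu^\top(\psi_i-y)\,v_i(Av)_i-|Av|^2\le\sum_i\{u^\top(\psi_i-y)\}^2v_i^2 .
\]
Thus $F$ is a certificate. Its value is $\sum_{i,j}A_{ij}\Gamma_{ij}u^\top(\psi_i-\psi_j)-\tr(A\Gamma A^\top)$. Now replace $A$ by $sA$ and maximize over $s\in\R$.
\end{proof}

This special case is essentially known. It is a finite-prior form of the Weiss--Weinstein bound with exponent $1/2$ \citep{weiss1985,weinstein1988}, and its optimum over $A$ is the quantum Bayes bound of \citet{personick1971} applied to square roots of densities. It does not use the restriction $a\ge0$ in \eqref{eq:cert}. The exactness results below depend on that restriction.

\subsection{Optimality among Hellinger bounds}

\begin{definition}
A \emph{twin} of $\cD$ at sample size $n$ is a family $\{\widetilde D:D\in\cD\}$ of probability measures on some measurable space such that $\rho(\widetilde D,\widetilde D')=\rho(D,D')^n$ for all $D,D'\in\cD$. Its risk is
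$\widetilde R:=\inf_T\sup_{\theta\in\Theta_0}\E_{\widetilde P_\theta}\|T-\psi(\theta)\|^2$.
\end{definition}

The family $\{D^n\}$ is one twin. A lower bound that holds for all models and sees only Hellinger distances must hold for every twin, so it cannot exceed the smallest of their risks. The next theorem shows that $L_n$ reaches this limit.

\begin{theorem}[Optimality]\label{thm:opt}
If $\cD$ is separable, then $L_n(\cD)=\min\widetilde R$, where the minimum is over all twins of $\cD$ at sample size $n$ and is attained.
\end{theorem}

The proof is in Appendix~\ref{app:opt}. Its finite-dimensional step is the standard duality for moment problems \citep{kemperman1968}, in the form that pairs copositive with completely positive matrices \citep{berman2003}.

\begin{corollary}\label{cor:dom}
Let $\Theta_0\subseteq\R^d$ be open and let $\theta\mapsto P_\theta$ be continuous in $H$. Then $L_n(\cP)$ is at least the bound of Theorem~\ref{thm:tk}, for every prior, shift and diffeomorphism. For real-valued $\psi$, it also dominates Theorem~5 and Lemma~8 of \citet{tk2024} whenever they apply.
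\end{corollary}

\begin{proof}
Apply those results to the minimizing twin of $\cP$, which is again continuous in $H$. The quantity \eqref{eq:mixH} is unchanged. The square roots of the densities of $P_\theta^n$ and $\widetilde P_\theta$ correspond under a linear isometry, so Hellinger differentiability and the Fisher information are also unchanged.
\end{proof}

\subsection{Exactness at every sample size}
By Theorem~\ref{thm:opt}, the bound is exact if the test class has essentially one twin. We now identify classes with this property. Call $\{G_t:t\in\R^d\}$ a \emph{sub-Gaussian exponential family} if, for some statistic $Y$ and constant $C$,
\begin{equation}\label{eq:expfam}
\frac{dG_t}{dG_0}=\frac{e^{t^\top Y}}{M(t)},\qquad M(t):=\E_{G_0}e^{t^\top Y}\le Ce^{C|t|^2}\qquad\text{for all }t\in\R^d .
\end{equation}
Examples are the Gaussian location model and every full exponential family with a bounded statistic. If $\{G_t\}$ is such a family, so is $\{G_t^n\}$.

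\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\{G_t\}$ satisfy \eqref{eq:expfam}. Let $\{P_t:t\in\R^d\}$ be probability measures on any measurable space with $\rho(P_s,P_t)=\rho(G_s,G_t)$ for all $s,t$. Then there is a statistic $\widetilde Y$, whose law under $P_0$ is the law of $Y$ under $G_0$, such that
\[
dP_t=\frac{e^{t^\top\widetilde Y}}{M(t)}\,dP_0\qquad\text{for all }t\in\R^d .
\]
In particular, the two families have the same Bayes risks.
\end{theorem}

The proof, in Appendix~\ref{app:rigid}, continues the square roots of the densities to complex parameters. Their nonnegativity bounds certain entire functions on the real axis, and the Phragm\'en--Lindel\"of argument behind the uncertainty principle of \citet{hardy1933} shows that these functions are constant. A related use of Hardy's theorem shows that the Gaussian is extremal among nonnegative positive definite functions \citep{jaming2009}.

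\begin{remark}[On the assumptions]
For $t>0$, the families $N(t,1)$ and $\mathrm{Poisson}(t^2/4)$ both have affinities $e^{-(s-t)^2/8}$. They are not equivalent, because only the second has discrete likelihood ratios. Hence $\R^d$ cannot be replaced by a half-line in Theorem~\ref{thm:rigid}. The Poisson family has natural parameter space $\R$, so the same example shows that the growth condition in \eqref{eq:expfam} cannot be dropped.
\end{remark}

We can now state the main result.

\begin{theorem}[Exact generalized van Trees inequality]\label{thm:exact}
Let $\cP$ be dominated, let $\psi:\Theta_0\to\R^k$ be arbitrary, let $\|\cdot\|$ be any norm, and let $n\ge1$.
\begin{enumerate}
\item[(i)] $R_n=L_n(\cM)$. That is, \eqref{eq:main} holds, with both sides possibly infinite.
\item[(ii)] If $\cP$ is contained in a sub-Gaussian exponential family $\cE$, then $R_n=L_n(\cE)$.
\end{enumerate}
\end{theorem}

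The proof is in Appendix~\ref{app:exact}. It shows that the only additional test distributions needed in (i) are regularized geometric mixtures of model densities. These are proportional to $\bar p\prod_{i\le m}(p_{\theta_i}/\bar p+\varepsilon)^{w_i}$, where $\bar p=m^{-1}\sum_ip_{\theta_i}$, $\varepsilon>0$ and $w\in\R^m$.

\section{Asymptotic properties}\label{sec:asymp}
This section asks when the sharp local constant can be obtained from distances between members of the model alone.

\subsection{Local minimax constants in regular models}
Let $\mathbb H$ be a real inner product space. For each $n$, let $\{P_{n,h}:h\in\mathbb H\}$ be a dominated family of laws of the whole sample. No independence is assumed. Our regularity condition is
\begin{equation}\label{eq:A}
\rho(P_{n,s},P_{n,t})\longrightarrow e^{-|s-t|^2/8}\qquad\text{for all }s,t\in\mathbb H .
\end{equation}
Let $\{G_h\}$ be the Gaussian shift experiment, so that $dG_h/dG_0=\exp\{W(h)-|h|^2/2\}$ for an isonormal process $W$. Fix a nonempty set $\Theta_0\subseteq\mathbb H$ and functionals $\psi_n:\Theta_0\to\R^k$ that converge pointwise to some $g$. Define
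\[
R^*(\Theta_0):=\inf_T\,\sup_{h\in\Theta_0}\,\E_{G_h}\|T-g(h)\|^2 .
\]

\begin{theorem}\label{thm:regular}
In this setting the following hold.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:A} is equivalent to local asymptotic normality: the finite-dimensional laws of $(dP_{n,h}/dP_{n,0})_h$ under $P_{n,0}$ converge to those of $(dG_h/dG_0)_h$ under $G_0$.
\item[(ii)] Assume \eqref{eq:A} and let $r<R^*(\Theta_0)$. There are points $h_1,\dots,h_N\in\mathbb H$, a prior on $h_1,\dots,h_m\in\Theta_0$, and a matrix $F$, none depending on $n$, such that for all large $n$ the matrix $F$ is a certificate for $\psi_n$ and
\[
\inf_T\sup_{h\in\Theta_0}\E_{P_{n,h}}\|T-\psi_n(h)\|^2\ \ge\ \sum_{i,j=1}^NF_{ij}\,\rho(P_{n,h_i},P_{n,h_j})\ >\ r .
\]
\item[(iii)] Suppose also that $\mathbb H$ is finite-dimensional, $\Theta_0$ is bounded, $g$ is uniformly continuous, and the convergences in \eqref{eq:A} and $\psi_n\to g$ are uniform on $\Theta_0$. Then the minimax risk in (ii) converges to $R^*(\Theta_0)$, so the bounds in (ii) are asymptotically exact.
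\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:regular}. The role of $R^*$ as the limiting risk is classical \citep{lecam1972,lecam1986}. For independent observations, criteria close to (i) belong to the theory of infinitely divisible experiments \citep{janssen1985}. The new points are that (i) needs no product structure and that a fixed finite Hellinger inequality approaches $R^*$ for an arbitrary $g$.

\begin{remark}[Scope]
Consider an IID model that is differentiable in quadratic mean at an interior point $\theta_0$, with nonsingular information $\mathcal I$. Take $P_{n,h}=P^n_{\theta_0+h/\sqrt n}$, set equal to $P_{\theta_0}^n$ if this parameter is unavailable, and take $|h|^2=h^\top\mathcal Ih$. Then \eqref{eq:A} holds uniformly on bounded sets. Let
\[
\psi_n(h)=r_n\{\psi(\theta_0+h/\sqrt n)-\psi(\theta_0)\}.
\]
Part (iii) covers Hadamard directionally differentiable functionals with $r_n=\sqrt n$. It also covers $\max(\theta,0)^\beta$, $\beta>0$, at $\theta_0=0$ with $r_n=n^{\beta/2}$. By Lemma~\ref{lem:minimax}, $R^*(\{|h|<c\})$ increases to $R^*(\R^d)$ as $c\to\infty$, which gives the usual iterated limit. For a semiparametric model, let $\mathbb H$ be a linear tangent set. If $g$ is real-valued, linear and continuous, then $R^*(\mathbb H)$ is the semiparametric efficiency bound.
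\end{remark}

\subsection{The gap in irregular models}
Irregular models typically have $H^2(P_t,P_{t+h})\asymp|h|^\alpha$ with $\alpha<2$ \citep{ibragimov1981}. The exactness in Theorem~\ref{thm:regular} does not extend to any such exponent.

\begin{theorem}\label{thm:irregular}
For every $\alpha\in(0,2)$ there is a model $\cD=\{P_\theta:\theta\in\R\}$ with $\rho(P_s,P_t)=e^{-|s-t|^\alpha}$ and the following property. For $\psi(\theta)=\theta$ and $\Theta_0=\{|\theta|<cn^{-1/\alpha}\}$, the quantity $n^{2/\alpha}R_n$ does not depend on $n$, and
\[
\sup_{c>0}\,\sup_{n\ge1}\,n^{2/\alpha}L_n(\cD)<\lim_{c\to\infty}n^{2/\alpha}R_n<\infty .
\]
\end{theorem}

The proof is in Appendix~\ref{app:irregular}. By Theorem~\ref{thm:opt}, no other bound based on the Hellinger distances of this model can close the gap. Outside test distributions are therefore necessary in Theorem~\ref{thm:exact}(i).

\section{Applications: Comparison with existing bounds}\label{sec:appl}
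Both propositions in this section are proved in Appendix~\ref{app:examples}.

\subsection{A directionally differentiable functional}
\begin{example}[Norm of a Gaussian mean]\label{ex:norm}
Let $P_\theta=N(\theta,I_d)$ and $\psi(\theta)=|\theta|$. Let $\Theta_0$ be $\R^d$ or the ball $\{|\theta|<cn^{-1/2}\}$ with $c>d^{1/4}$. Write $\cE=\{N(t,I_d):t\in\R^d\}$.
\end{example}

\begin{proposition}\label{prop:norm}
In Example~\ref{ex:norm},
\[
L_n(\cE)=R_n\ge\frac{\sqrt d}{6n}.
\]
Every bound obtained from Theorems~5--7 or Lemma~8 of \citet{tk2024}, or from Theorem~8 of \citet{young2026}, is at most $1/n$.
\end{proposition}

The order $\sqrt d/n$ comes from a standard mixture argument \citep{ingster2003}. The proposition shows that pairwise distances already give the exact risk, and that no choice of prior in the earlier inequalities gives even its order. Those inequalities can only improve when pairs of distributions move closer. A certificate may have negative off-diagonal entries, so it can also use the fact that some pairs are far apart.

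Theorem~\ref{thm:exact}(ii) applies equally to estimating $\max(\theta,0)$ from $N(\theta,1)$ over $|\theta|<\delta$, the problem illustrated in Section~6 of \citet{tk2024}. For that problem $L_n(\cE)$ equals the minimax risk for every $n$ and $\delta$.

\subsection{The uniform model}
\begin{example}[Endpoint of a uniform distribution]\label{ex:unif}
Let $P_\theta=\mathrm{Unif}(0,\theta)$, $\psi(\theta)=\theta$ and $\Theta_0=(\theta_-,\theta_+)$, where $0<\theta_-<\theta_+<\infty$. Write $\mathcal U=\{P_\theta:\theta>0\}$.
\end{example}

\begin{proposition}\label{prop:unif}
In Example~\ref{ex:unif}, for every $n\ge1$,
\[
\frac{\theta_-^2}{n^2}\left(\frac12-\frac1{n\log(\theta_+/\theta_-)}\right)\le L_n(\cP)\le L_n(\mathcal U)\le\frac{\theta_+^2}{2n^2} .
\]
In particular, for $\theta_\pm=\theta_0\pm c/n$,
\[
\lim_{c\to\infty}\liminf_{n\to\infty}n^2L_n(\cP)=\lim_{c\to\infty}\limsup_{n\to\infty}n^2L_n(\mathcal U)=\frac{\theta_0^2}{2} .
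\]
\end{proposition}

The lower bound uses an explicit certificate from Corollary~\ref{cor:ratio}. The local minimax constant in this problem is $\theta_0^2$; see \citet{ibragimov1981} and Section~5.3 of \citet{tk2024}. By Corollary~\ref{cor:dom}, no prior or diffeomorphism in Theorem~\ref{thm:tk} can give more than half of it. This answers the question in Appendix~G.3 of \citet{tk2024}. The full constant is recovered by $L_n(\cM)$, by Theorem~\ref{thm:exact}(i).

\section{Concluding remarks}\label{sec:concl}
Pairwise Hellinger distances characterize the minimax risk once test distributions outside the model are admitted. Distances within the model suffice for sub-Gaussian exponential families at every sample size, and for regular models in the limit. They need not suffice for irregular models.

The exactness theorems are existence results. Their proofs do not bound the number of test distributions needed for a given accuracy, and they do not give an efficient way to find or verify a nearly optimal certificate. A quantitative version of Theorem~\ref{thm:rigid} would address the first point. It would also be useful to have explicit certificates that exploit the restriction $a\ge0$, and to know exactly which exponential families are determined by their Hellinger distances.

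\appendix
\section{Proofs of the preliminary lemmas}\label{app:prelim}
\subsection{Proof of Lemma~\ref{lem:minimax}}
We may take $n=1$. Let $r$ be the supremum of the Bayes risks. Clearly $r\le R_1$, so assume $r<\infty$ and fix $\varepsilon>0$.

Let $J\subseteq\Theta_0$ be finite. The vectors in $\R^J$ that dominate the risk vector of some estimator form a nonempty convex set, because the loss is convex. If this set missed $\{v:\max_\theta v_\theta<r+\varepsilon\}$, a separating hyperplane would give a prior on $J$ with Bayes risk at least $r+\varepsilon$. Hence some estimator has risk at most $r+\varepsilon$ on $J$.

The set $C_\theta=\{T\in L_2(P_\theta;\R^k):\E_{P_\theta}\|T-\psi(\theta)\|^2\le r+\varepsilon\}$ is nonempty and weakly compact. In the compact product $\prod_\theta C_\theta$, each condition
\[
T_\theta=T_{\theta'}\quad\nu\text{-a.e. on }\{p_\theta p_{\theta'}>0\}
\]
defines a closed set, since the natural maps into $L_2(\min(p_\theta,p_{\theta'})\,d\nu;\R^k)$ are bounded and linear. Any finitely many of these conditions can be met, by the previous paragraph. So some family $(T_\theta)$ meets them all.

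By \citet{halmos1949}, a dominated model has a countable subfamily $\{P_{\theta_i}\}$ with the same common null sets. Define $T(x)=T_{\theta_i}(x)$ for the first $i$ with $p_{\theta_i}(x)>0$, and $T(x)=0$ if there is none. Then $T=T_\theta$ almost surely under each $P_\theta$. Thus $R_1\le r+\varepsilon$. \qed

\subsection{Proof of Lemma~\ref{lem:compact}}
By homogeneity the integrals do not depend on the dominating measure, so take $\nu_j=\sum_i2^{-i}P_{j,i}$. Under $\nu_j$, the sequence $(p_{j,i})_{i\ge1}$ takes values in the compact metrizable space $\prod_i[0,2^i]$. Along a subsequence its law converges weakly to some $\nu$. Put $dP_i(z)=z_i\,d\nu(z)$. Weak convergence shows that each $P_i$ has mass one and gives the stated limits. \qed

\section{Proofs of optimality and exactness}
\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
Write $L=L_n(\cD)$. The proof of Lemma~\ref{lem:valid}, with $\widetilde D_i$ in place of $D_i^n$, shows that every twin has $\widetilde R\ge L$. If $L=\infty$ there is nothing more to prove. Assume $L<\infty$. We construct a twin with $\widetilde R\le L$.

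\paragraph{Finitely many test distributions.}
Fix $\theta_1,\dots,\theta_m$ and $D_1,\dots,D_N\in\cD$ with $D_i=P_{\theta_i}$ for $i\le m$. Put $K_{ij}=\rho(D_i,D_j)^n$, so that $\tr K=N$. Let $S=\{a\in\R_+^N:|a|=1\}$, and let $\Lambda$ be the set of nonnegative measures of mass $N$ on $S$. This set is convex and weakly compact. For $\lambda\in\Lambda$, a prior $Q$ on the fixed points and any symmetric $F$, define
\[
J(\lambda;Q,F)=\tr(FK)+\int_S\big\{\Phi_Q(a_1^2,\dots,a_m^2)-a^\top Fa\big\}\,d\lambda(a).
\]
This function is continuous and affine in $\lambda$, and continuous and concave in $(q,F)$. The minimax theorem of \citet{sion1958} gives
\begin{equation}\label{eq:sion}
\min_{\lambda\in\Lambda}\sup_{Q,F}J=\sup_{Q,F}\min_{\lambda\in\Lambda}J .
\end{equation}
For given $(Q,F)$, let $\gamma$ be the minimum of the integrand over $S$. Then $F+\gamma I$ is a certificate, by homogeneity. Its value is $\tr(FK)+N\gamma=\min_\lambda J$. So both sides of \eqref{eq:sion} are at most $L$.

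Let $\lambda$ attain the minimum on the left. The supremum over $F$ is finite only if $\int aa^\top d\lambda=K$. Therefore the measures $a_i^2\,d\lambda(a)$ are probability measures with affinity matrix $K$. For this family $J(\lambda;Q,F)$ is the Bayes risk of $Q$, so every prior on $\theta_1,\dots,\theta_m$ has Bayes risk at most $L$.

\paragraph{Passage to the whole class.}
Choose a sequence $(D_i')$ that is dense in $\cD$. Choose $(\theta_i)$ so that the pairs $(P_{\theta_i},\psi(\theta_i))$ are dense in $\{(P_\theta,\psi(\theta)):\theta\in\Theta_0\}$. For each $m$, apply the first step to
\[
P_{\theta_1},\dots,P_{\theta_m},D_1',\dots,D_m'.
\]
Complete the resulting finite family to a countable one by repeating any of its members, and apply Lemma~\ref{lem:compact} as $m\to\infty$. We obtain measures $\widetilde P_{\theta_i}$ and $\widetilde D_i'$ with the required affinities, for which every finite prior on $(\theta_i)$ has Bayes risk at most $L$. Repeated test distributions receive the same measure, since their affinity is one.

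On this countable set, the map $D\mapsto(d\widetilde D/d\nu)^{1/2}\in L_2(\nu)$ is $\sqrt n$-Lipschitz for $H$. It extends continuously to $\cD$, and its values remain nonnegative unit vectors. The extension is a dominated twin. By \eqref{eq:lip} and the choice of $(\theta_i)$, every finite prior on $\Theta_0$ has Bayes risk at most $L$ in this twin. Lemma~\ref{lem:minimax} gives $\widetilde R\le L$. \qed

\subsection{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}
We first isolate the complex-analytic step, which is the one used in proofs of Hardy's theorem.

\begin{lemma}\label{lem:PL}
Let $f$ be entire. Suppose that for some $K,\kappa>0$ we have $|f(x+iy)|\le Ke^{\kappa x^2}$ and $|f(x)|\le K$ for all real $x,y$. Then $f$ is constant.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and consider $f_\delta(\zeta)=f(\zeta)e^{i\delta\zeta^2}$ on the closed first quadrant. Since $|f_\delta(x+iy)|=|f(x+iy)|e^{-2\delta xy}$, we have $|f_\delta|\le K$ on the real axis and wherever $2\delta y\ge\kappa x$. The rest of the quadrant is a sector of opening less than $\pi/2$. On that sector $|f_\delta(\zeta)|\le Ke^{\kappa|\zeta|^2}$, and on its boundary $|f_\delta|\le K$. The Phragm\'en--Lindel\"of principle gives $|f_\delta|\le K$ there as well.

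Letting $\delta\downarrow0$ shows that $|f|\le K$ on the first quadrant. The functions $f(-\zeta)$ and $\overline{f(\pm\bar\zeta)}$ satisfy the same assumptions. So $f$ is bounded on $\mathbb C$, and Liouville's theorem applies.
\end{proof}

\paragraph{Analytic continuation.}
The family $\{P_t\}$ is continuous in $H$, so it is dominated by some $\nu$. Put $\xi_t=\sqrt{M(2t)\,p_{2t}}\ge0$. Since $\rho(G_{2s},G_{2t})=M(s+t)/\sqrt{M(2s)M(2t)}$, we have
\begin{equation}\label{eq:gram}
\int\xi_s\xi_t\,d\nu=M(s+t)=\E_{G_0}\big[e^{s^\top Y}e^{t^\top Y}\big],\qquad s,t\in\R^d .
\end{equation}
Let $E$ be the closed span of $\{e^{t^\top Y}:t\in\R^d\}$ in complex $L_2(G_0)$. By \eqref{eq:gram} there is a linear isometry $U:E\to L_2(\nu)$ with $Ue^{t^\top Y}=\xi_t$.

Because $M$ is finite everywhere, $z\mapsto e^{z^\top Y}$ is an entire map from $\mathbb C^d$ to $L_2(G_0)$. Its values lie in $E$: its inner product with any element of $E^\perp$ is entire and vanishes on $\R^d$. Hence $\xi_z:=Ue^{z^\top Y}$ is an entire $L_2(\nu)$-valued map, and $\int|\xi_z|^2d\nu=M(2\operatorname{Re}z)$.

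\paragraph{A pointwise identity.}
Fix $u,v\in\R^d$ and a measurable set $A$. The function
\[
f(\zeta)=\int_A\xi_{u+\zeta v}\,\xi_{u-\zeta v}\,d\nu,\qquad\zeta\in\mathbb C,
\]
is entire. By the Cauchy--Schwarz inequality and \eqref{eq:expfam},
\[
|f(x+iy)|\le\sqrt{M(2u+2xv)\,M(2u-2xv)}\le Ce^{4C|u|^2}e^{4C|v|^2x^2}.
\]
For real $\zeta=x$ the integrand is nonnegative, so \eqref{eq:gram} gives $0\le f(x)\le M(2u)$. By Lemma~\ref{lem:PL}, $f(1)=f(0)$. Since $A$ is arbitrary,
\begin{equation}\label{eq:mid}
\xi_{u+v}\,\xi_{u-v}=\xi_u^2\qquad\nu\text{-a.e.}
\end{equation}

\paragraph{Identification of the family.}
Outside one null set, \eqref{eq:mid} holds for all $u,v\in\mathbb Q^d$. Consider a point outside that set. If $\xi_s=0$ there for one rational $s$, then $\xi_u^2=\xi_s\xi_{2u-s}=0$ for every rational $u$, and we put $\widetilde Y=0$. Otherwise $\ell(t)=\log(\xi_t/\xi_0)$ satisfies
\[
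\ell(s)+\ell(t)=2\ell\big((s+t)/2\big)=\ell(s+t)\qquad\text{for }s,t\in\mathbb Q^d.
\]
So $\ell(t)=t^\top\widetilde Y$ on $\mathbb Q^d$, where the coordinates of $\widetilde Y$ are the values of $\ell$ at the standard basis vectors. In both cases $\xi_t=\xi_0e^{t^\top\widetilde Y}$ for rational $t$. By continuity in $L_2(\nu)$, this holds almost everywhere for each real $t$.

Squaring and replacing $2t$ by $t$ gives $p_t=p_0e^{t^\top\widetilde Y}/M(t)$. Integration shows that $\widetilde Y$ has moment generating function $M$ under $P_0$, so it has the law of $Y$ under $G_0$. The Bayes risks agree by \eqref{eq:bayes}. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
By Lemma~\ref{lem:valid}, only the upper bounds on $R_n$ need proof.

\paragraph{Part (ii).}
The class $\cE$ is separable. By Theorem~\ref{thm:opt} it has a twin with risk $L_n(\cE)$. Apply Theorem~\ref{thm:rigid} to this twin and the $n$-fold products of $\cE$. The two have the same Bayes risks, so Lemma~\ref{lem:minimax} gives $L_n(\cE)=R_n$.

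\paragraph{Part (i).}
Fix a finite prior $Q$ on $\theta_1,\dots,\theta_m$, and let $B$ be its Bayes risk with $n$ observations. By Lemma~\ref{lem:minimax} it suffices to show that $B\le L_n(\cM)$.

Put $\bar P=m^{-1}\sum_iP_{\theta_i}$ and $z_i=dP_{\theta_i}/d\bar P\in[0,m]$. For integers $j\ge1$ and $w\in\R^m$, define probability measures by
\[
dD_{j,w}\propto\prod_{i=1}^m(z_i+1/j)^{w_i}\,d\bar P .
\]
For fixed $j$, this is an exponential family with the bounded statistic $(\log(z_i+1/j))_{i\le m}$. At the $i$th standard basis vector $e_i$,
\begin{equation}\label{eq:approx}
D_{j,e_i}=\frac{P_{\theta_i}+\bar P/j}{1+1/j}\longrightarrow P_{\theta_i}\qquad\text{in }H\text{ as }j\to\infty .
\end{equation}
Let $\cD_0$ consist of $P_{\theta_1},\dots,P_{\theta_m}$ and all the $D_{j,w}$. It is separable. Apply Theorem~\ref{thm:opt} to $\cD_0$ with the parameter set $\{\theta_1,\dots,\theta_m\}$. Every choice of prior, test distributions and certificate for this smaller problem is allowed in $L_n(\cM)$. So we obtain a twin in which the Bayes risk $\widetilde B$ of $Q$ is at most $L_n(\cM)$.

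Keep the weights $q_i$ and the targets $\psi(\theta_i)$. Let $B_j$ and $\widetilde B_j$ be the Bayes risks when the $i$th law is $D_{j,e_i}^n$ and $\widetilde D_{j,e_i}$, respectively. Theorem~\ref{thm:rigid}, applied to $\{D_{j,w}^n\}_w$ and $\{\widetilde D_{j,w}\}_w$, gives $B_j=\widetilde B_j$. By the definition of a twin and \eqref{eq:approx},
\[
H(\widetilde D_{j,e_i},\widetilde P_{\theta_i})=H(D_{j,e_i}^n,P_{\theta_i}^n)\longrightarrow0 .
\]
Thus \eqref{eq:lip} gives $B_j\to B$ and $\widetilde B_j\to\widetilde B$. We conclude that $B=\widetilde B\le L_n(\cM)$. \qed

\section{Proofs of the asymptotic results}
\subsection{Proof of Theorem~\ref{thm:regular}}\label{app:regular}
\paragraph{Part (i).}
Likelihood ratios refer to absolutely continuous parts. Assume \eqref{eq:A} and fix $h_1,\dots,h_m$. Choose a countable dense subset of their span that contains $0,h_1,\dots,h_m$. By Lemma~\ref{lem:compact}, every subsequence has a further subsequence with a limit family on this subset. The limit has the Gaussian affinities. By continuity of the square roots of its densities in $L_2$, it extends to the span with the same affinities. Theorem~\ref{thm:rigid}, in orthonormal coordinates, shows that its likelihood ratios have the Gaussian laws. Therefore, along the full sequence,
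\begin{equation}\label{eq:conv}
\int\phi(p_{n,0},p_{n,h_1},\dots,p_{n,h_m})\,d\nu_n\longrightarrow
\E_{G_0}\,\phi\Big(1,\frac{dG_{h_1}}{dG_0},\dots,\frac{dG_{h_m}}{dG_0}\Big)
\end{equation}
for every $\phi$ as in Lemma~\ref{lem:compact}. For bounded continuous $f$, take $\phi(z_0,z)=z_0f(z/z_0)$, with value zero at $z_0=0$. This proves convergence in law.

Conversely, assume convergence in law of $Z_n(h)=dP_{n,h}/dP_{n,0}$ to $Z(h)=dG_h/dG_0$. Since $\E Z_n(h)\le1=\E Z(h)$, Fatou's lemma gives $\E Z_n(h)\to1$. Hence the singular parts have vanishing mass and $Z_n(h)$ is uniformly integrable. It follows that $\rho(P_{n,s},P_{n,t})\to\E\sqrt{Z(s)Z(t)}=e^{-|s-t|^2/8}$.

\paragraph{Part (ii).}
By Lemma~\ref{lem:minimax}, some finite $J\subseteq\Theta_0$ has $R^*(J)>r$. The Gaussian shift on the span of $J$ is a sub-Gaussian exponential family. Theorem~\ref{thm:exact}(ii) gives a prior $Q$ on $J$, points $h_1,\dots,h_N$ in that span, and a certificate $F_0$ for $g$ whose Gaussian value exceeds $r$. Choose $\varepsilon>0$ so that the value of $F=F_0-\varepsilon I$ still exceeds $r$.

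Let $b$ bound $\|g\|$ and all $\|\psi_n\|$ on $J$. Replacing $g$ by $\psi_n$ changes $\Phi_Q(a_1^2,\dots,a_m^2)$ by at most $6b\,|a|^2\max_J\|\psi_n-g\|$. For large $n$ this is at most $\varepsilon|a|^2$, so $F$ is a certificate for $\psi_n$. Its value converges by \eqref{eq:A}, and Lemma~\ref{lem:valid} gives the claim.

\paragraph{Part (iii).}
In view of (ii), it remains to bound the upper limit of the minimax risk. The functions $\psi_n$ are uniformly bounded on $\Theta_0$ for large $n$, and $H^2(P_{n,s},P_{n,t})\le|s-t|^2/4+o(1)$ uniformly on $\Theta_0$. Fix $\varepsilon>0$ and choose a sufficiently fine finite net in $\Theta_0$. By \eqref{eq:lip}, for all large $n$, moving the atoms of any finite prior to nearest net points changes its Bayes risk by at most $\varepsilon$.

For priors on the net, the Bayes risks converge to the Gaussian ones by \eqref{eq:conv} and \eqref{eq:lip}. The convergence is uniform in the weights, because \eqref{eq:lip} makes these risks uniformly Lipschitz on a compact simplex. By Lemma~\ref{lem:minimax}, the upper limit is at most $R^*(\Theta_0)+\varepsilon$. \qed

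\subsection{Proof of Theorem~\ref{thm:irregular}}\label{app:irregular}
\paragraph{The model.}
Let $S$ be positive stable with $\E e^{-\lambda S}=e^{-\lambda^{\alpha/2}}$, and put $V=1/(8S)$. The variable $V$ has a continuous positive density on $(0,\infty)$, and
\[
\E V=\frac18\int_0^\infty e^{-\lambda^{\alpha/2}}d\lambda<\infty .
\]
Let $P_\theta$ be the law of $(V,Y)$, where $Y\mid V\sim N(\theta,V)$. Then
\[
\rho(P_t,P_{t+h})=\E e^{-h^2/(8V)}=e^{-|h|^\alpha}.
\]
With $n$ observations, $(\sum_lS_l,\ \sum_lS_lY_l/\sum_lS_l)$ is sufficient, and $\sum_lS_l$ has the law of $n^{2/\alpha}S$. The experiment is thus equivalent to one observation with parameter $n^{1/\alpha}\theta$, and we may take $n=1$.

On the whole line, the estimator $Y$ has risk $\E V$. The prior $N(0,\tau^2)$ has Bayes risk $\E\{V\tau^2/(V+\tau^2)\}$, which tends to $\E V$ as $\tau\to\infty$. So the minimax risk on $\R$ is $\E V$. By Lemma~\ref{lem:minimax}, the minimax risk on $(-c,c)$ tends to $\E V$ as $c\to\infty$.

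\paragraph{A twin with smaller risk.}
Let $f(x)=c_0\int_1^2e^{-x^2/(4u)}du$, where $c_0>0$ is chosen so that $\int f^2=1$. Then $c_0^2\sqrt{4\pi uv/(u+v)}$ is a probability density on $[1,2]^2$. Let $(U,U')$ have this density and put $\bar V=(U+U')/2$. Gaussian integration gives
\[
\int f(x)f(x-h)\,dx=\E e^{-h^2/(8\bar V)},
\qquad
\int x^2f(x)^2\,dx=\E\frac{2UU'}{U+U'}<\E\bar V .
\]
The inequality is strict because $U\ne U'$ almost surely.

The variable $\bar V$ has a bounded density supported on $[1,2]$. Hence, for some $\varepsilon\in(0,1)$ and some positive variable $V'$,
\[
\mathrm{Law}(V)=\varepsilon\,\mathrm{Law}(\bar V)+(1-\varepsilon)\,\mathrm{Law}(V').
\]
Define $\widetilde P_\theta$ as follows. With probability $\varepsilon$, observe $(0,Y)$, where $Y$ has density $f(\cdot-\theta)^2$. Otherwise observe $(V',Y)$, where $Y\mid V'\sim N(\theta,V')$. The affinity at separation $h$ is $\E e^{-h^2/(8V)}$, so this is a twin. In it, the estimator $Y$ has the constant risk
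\[
\varepsilon\int x^2f(x)^2\,dx+(1-\varepsilon)\E V'<\E V .
\]
By Theorem~\ref{thm:opt}, this number bounds $L_1(\cD)$ for every $c$. \qed

\section{Derivations for the examples}\label{app:examples}
\subsection{Proof of Proposition~\ref{prop:norm}}
By sufficiency and rescaling we may take $n=1$. The equality $L_1(\cE)=R_1$ is Theorem~\ref{thm:exact}(ii).

\paragraph{The size of the risk.}
Give mass $1/2$ to $\theta=0$, and spread the remaining mass uniformly on $\{\pm d^{-1/4}\}^d$, where $|\theta|=d^{1/4}$. Let $p_0$ and $p_1$ be the marginal densities of the data in the two cases, and put $Z=p_1/p_0$. Then
\[
\E_{p_1}Z=\cosh(d^{-1/2})^d\le e^{1/2}<2 .
\]
By Jensen's inequality, the Bayes risk is
\[
\frac{\sqrt d}{2}\int\frac{p_0p_1}{p_0+p_1}=\frac{\sqrt d}{2}\,\E_{p_1}\frac1{1+Z}\ge\frac{\sqrt d}{6}.
\]

\paragraph{The earlier bounds.}
For $\varepsilon>0$, put $\mu(\theta)=\sqrt{\varepsilon^2+|\theta|^2}$ and $P_\theta'=N(\mu(\theta),1)$. This model is smooth. In it, the observation estimates $|\theta|$ with risk at most $1+\varepsilon^2$ for all $\theta\in\R^d$.

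The function $\mu$ is $1$-Lipschitz, so the Fisher information of $P_\theta'$ is at most $I_d$. Moreover, for $s\ne t$, one randomization maps $(P_s,P_t)$ to $(P_s',P_t')$. It is
\[
X\longmapsto\mu(s)+\gamma\,\frac{(t-s)^\top(X-s)}{|t-s|}+\sqrt{1-\gamma^2}\,Z',
\qquad\gamma=\frac{\mu(t)-\mu(s)}{|t-s|}\in[-1,1],
\]
where $Z'$ is an independent standard normal variable. By data processing, passing to $\{P_\theta'\}$ increases no two-point $f$-divergence. The same is true for every $f$-divergence between the joint laws $\mathbb P_0$ and $\mathbb P_h$, with or without a diffeomorphism, because the randomization may depend on their second coordinate.

In each of the listed bounds, the model enters only through such a divergence or through the Fisher information, and the bound is nonincreasing in that quantity. Each bound is therefore at most its own value for $\{P_\theta'\}$, which is at most $1+\varepsilon^2$. Let $\varepsilon\downarrow0$. \qed

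\subsection{Proof of Proposition~\ref{prop:unif}}
In the parameter $t=n\log\theta$, the affinity for $n$ observations is exactly $e^{-|s-t|/2}$. The parameter set becomes an interval of length $\ell=n\log(\theta_+/\theta_-)$.

\paragraph{Lower bound.}
Put $\delta=\ell/m$ and $r=e^{-\delta/2}$. Take the uniform prior on $\theta_i=e^{t_i/n}$, where $t_i=n\log\theta_-+(i-\tfrac12)\delta$ for $i\le m$. In Corollary~\ref{cor:ratio} we then have $\Gamma=K/m$ with $K_{ij}=r^{|i-j|}$. Choose $u=1$ and
\[
A_{ij}=\sign(i-j)\,r^{|i-j|}.
\]
Only indices $l$ between $i$ and $j$ contribute to the sum
\[
(AK+KA)_{ij}=\sum_l\{\sign(i-l)+\sign(l-j)\}\,r^{|i-l|+|l-j|}=2(i-j)\,r^{|i-j|}.
\]
Since $AA^\top=A^\top A$, it follows that
\[
\tr(A\Gamma A^\top)=\frac1{2m}\sum_{i,j}A_{ij}(AK+KA)_{ij}=\frac1m\sum_{i,j}|i-j|\,r^{2|i-j|}=:S_m .
\]
Also $|\theta_i-\theta_j|\ge\theta_-\delta|i-j|/n$, so $\sum_{i,j}A_{ij}\Gamma_{ij}(\theta_i-\theta_j)\ge\theta_-\delta S_m/n$. Corollary~\ref{cor:ratio} gives $L_n(\cP)\ge\theta_-^2\delta^2S_m/(4n^2)$. As $m\to\infty$,
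\[
\delta^2S_m=\frac{\delta^2}{\ell}\sum_{i,j}|t_i-t_j|\,e^{-|t_i-t_j|}
\longrightarrow\frac2\ell\int_0^\ell(\ell-h)\,he^{-h}\,dh\ \ge\ 2-\frac4\ell .
\]
The last inequality follows by extending the integral to $(0,\infty)$. This proves the lower bound.

\paragraph{Upper bound.}
Let $f(w)=\pi^{-1}K_0(|w|/2)$, where $K_0(x)=\int_0^\infty e^{-x\cosh s}ds$ is the modified Bessel function. The function $f$ is positive, and its Fourier transform is $\widehat f(\omega)=(\omega^2+1/4)^{-1/2}$. By Plancherel's theorem,
\begin{align*}
\int f(w)f(w-h)\,dw&=\frac1{2\pi}\int\frac{e^{i\omega h}}{\omega^2+1/4}\,d\omega=e^{-|h|/2},\\
\int w^2f(w)^2\,dw&=\frac1{2\pi}\int\frac{\omega^2}{(\omega^2+1/4)^3}\,d\omega=\frac12 .
\end{align*}
Thus observing $Y=n\log\theta+W$, where $W$ has density $f^2$, is a twin of $\mathcal U$ at sample size $n$. Let $\Pi$ be the projection onto $[n\log\theta_-,n\log\theta_+]$. For $\theta\in\Theta_0$ we have $|e^{\Pi(Y)/n}-\theta|\le\theta_+|W|/n$. So this twin has risk at most $\theta_+^2/(2n^2)$, and Theorem~\ref{thm:opt} gives the upper bound.

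For $\theta_\pm=\theta_0\pm c/n$ we have $\ell\to2c/\theta_0$ as $n\to\infty$, which gives the two limits. \qed

\end{document}
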